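\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Fld}{\mathrm{Fld}}

\title{Primality from multiplication tables:\\
an elementary proof of the Dittmann--Leijnse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dittmann and Leijnse characterised the fields over which primality and
maximality of polynomial ideals are existential conditions. Their proof rests
on the uniform degree bounds of van den Dries and Schmidt. We prove the full
theorem from textbook facts, with no such bounds. The point is that a prime
ideal stays prime under specialisation as long as one suitable finite field
extension stays a field.
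\end{abstract}

\section{Introduction}

Let $K$ be a field. A \emph{pair over $K$} is an inclusion $F\subseteq E$ of two
elementary extensions of $K$; the inclusion itself need not be elementary. A
subset of $K^N$ is \emph{existential} if it is defined by an existential formula
of the language of rings with parameters from $K$. Given $(m,d,r)$, we let a
tuple $a$ in a field $F$ list the coefficients of $r$ polynomials of total
degree at most $d$ in $X=(X_1,\dots,X_m)$. They generate an ideal
$I_a\subseteq F[X]$.

\begin{theorem}[Dittmann--Leijnse \cite{DL}]\label{main}
The following are equivalent for a field $K$.
\begin{enumerate}
\item[(1)] For every pair $F\subseteq E$ over $K$, the extension $E/F$ is regular.
\item[(2)] For all $(m,d,r)$, the set of tuples $a$ in $K$ with $I_a$ prime is
existential.
\item[(3)] For all $(m,d,r)$, the set of tuples $a$ in $K$ with $I_a$ maximal is
existential.
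\end{enumerate}
They imply the following, and are equivalent to it if $K$ has finite degree of
imperfection.
\begin{enumerate}
\item[(4)] For every quantifier-free $\psi(x,\bar y)$, with $x$ a single
variable, the formula $\forall x\,\psi(x,\bar y)$ defines an existential set in $K$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
The only proof we know of is the one in \cite{DL}. It first needs to know that
primality and maximality are first-order properties. For this it quotes the
degree bounds for ideal membership and for primality from van den
Dries--Schmidt \cite{vdDS}, in a line of work going back to Hermann \cite{Her},
and van den Dries's definability of maximality \cite{vdD}. It then proves a
uniform Zariski lemma, and combines the \L o\'s--Tarski theorem with quantifier
elimination for algebraically closed fields and the fact that regular
extensions preserve prime ideals. An explicit primality bound has been obtained
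by Simmons and Towsner \cite{ST}, by a long argument. Definability of primality
cannot simply be avoided: for algebraically closed $K$, condition (1) is
trivial and (2) asserts this definability.

\paragraph{What is new.}
We give a proof that uses none of the results just listed except
\L o\'s--Tarski. It passes through a condition that is visibly first-order. For
$c=(c_{ijk})\in F^{n^3}$, let $F_c$ be the space $F^n$ with the bilinear product
$e_ie_j=\sum_k c_{ijk}e_k$. Let $\Fld_n(c)$ be the formula saying that $F_c$ is a
field with identity $e_1$. We show that each of (1), (2), (3) is equivalent to:
\begin{enumerate}
\item[(0)] \emph{For every $n$, the formula $\Fld_n$ defines an existential set
in $K$.}
\end{enumerate}
The only implications that need work are $(0)\Rightarrow(2)$ and
$(0)\Rightarrow(3)$. Both follow by substitution from the next statement, which
holds uniformly in all fields. In particular it reproves the definability of
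primality and maximality.

\begin{theorem}\label{uniform}
For each $(m,d,r)$ there is a finite disjunction of formulas of the form
\begin{equation}\label{shape}\tag{$*$}
\exists \bar z\,\exists\bar w\;\Bigl(\Fld_n(\bar z)\wedge
\bigwedge_{j} q_j(\bar y,\bar z,\bar w)=0\Bigr),
\qquad q_j\in\mathbb Z[\bar y,\bar z,\bar w],
\end{equation}
that defines $\{a: I_a\text{ is prime}\}$ in every field. The same holds with
``maximal'' in place of ``prime''.
\end{theorem}

The individual techniques are classical. Lemma~\ref{monomials} is the easy case
of specialisation of Gr\"obner bases \cite{BGS,Wei}. Passing to a hypersurface
is the usual way to spread out geometric integrality \cite[\S9.7]{EGA}, and
Step~2 below is the Bertini--Noether argument \cite{Noe}. The equivalence
$(0)\Leftrightarrow(1)$ parallels an observation of Dittmann on irreducible
polynomials \cite[Remark 5.3.6]{Dit}. Our treatment of (4) is a shortened form
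of the one in \cite{DL}.

\paragraph{Textbook facts used.}
Besides the compactness theorem and Hilbert's basis theorem, we use the
following.
\begin{enumerate}
\item[(F1)] \emph{Nullstellensatz} \cite[IX, \S1]{Lang}. An ideal
$I\subseteq F[X]$ is maximal if and only if it is prime and
$\dim_F F[X]/I<\infty$. Polynomials over $F$ with no common zero over the
algebraic closure $\overline F$ generate the unit ideal.
\item[(F2)] A finitely generated extension of an algebraically closed field $k$
is the fraction field of $k[Z]/(g)$, for a finite tuple of variables $Z$ and an
irreducible polynomial $g$ \cite[Proposition I.4.9]{Har}. (Take a separating
transcendence basis and a primitive element.)
\item[(F3)] An extension $E/F$ is \emph{regular} if it is linearly disjoint from
$\overline F$, that is, if $E\otimes_F L$ is a field for every finite extension
$L/F$. Equivalently, $F$ is algebraically closed in $E$ and, in characteristic
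$p>0$, the fields $F$ and $E^p$ are linearly disjoint over $F^p$
\cite[VIII, \S4]{Lang}.
\item[(F4)] \emph{\L o\'s--Tarski} (\cite[Corollary 5.4.5]{Hod}, for the
elementary diagram of $K$). A formula $\varphi$ defines an existential set in
$K$ if and only if it is \emph{preserved} in every pair $F\subseteq E$ over $K$,
that is, $F\models\varphi(b)$ implies $E\models\varphi(b)$ for all tuples $b$ in $F$.
\end{enumerate}
Note also that if $F_c$ is a commutative ring with identity $e_1$, then
\begin{equation}\label{pres}\tag{$**$}
F_c\cong F[U_1,\dots,U_n]/M_c,\qquad
M_c=\Bigl(U_1-1,\ \ U_iU_j-\sum_k c_{ijk}U_k\ \ (1\le i,j\le n)\Bigr).
\end{equation}
Indeed, the $U_i$ span the quotient, and $U_i\mapsto e_i$ maps it onto $F_c$.

\section{Specialising an ideal}

A \emph{specialisation} of a field $F$ is a ring homomorphism
$\sigma\colon A\to F'$ from a subring $A\subseteq F$ to a field $F'$. A statement
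holds for \emph{almost all} $\sigma$ if there is a finite set $C\subseteq F$ such
that it holds whenever $C\subseteq A$. Finitely many such statements can be
imposed at once.

We write $u^\sigma$ for the result of applying $\sigma$ to the coefficients of a
polynomial $u$. Every ideal $I\subseteq F[X]$ comes with a fixed finite list of
generators $f_i$, and $I^\sigma\subseteq F'[X]$ is generated by the $f_i^\sigma$.
\emph{Membership persists}: if $u\in I$, then $u^\sigma\in I^\sigma$ for almost
all $\sigma$. To see this, put into $C$ all coefficients in an identity
$u=\sum h_if_i$.

\begin{lemma}\label{monomials}
Let $I\subseteq F[X]$ be an ideal.
\begin{enumerate}
\item[(a)] $\dim_{F'}F'[X]/I^\sigma=\dim_F F[X]/I$ for almost all $\sigma$.
\item[(b)] If $u\notin I$, then $u^\sigma\notin I^\sigma$ for almost all $\sigma$.
\item[(c)] If $I=J\cap F[X]$ for an ideal $J\subseteq F[X,Y]$ in finitely many
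further variables $Y$, then $I^\sigma=J^\sigma\cap F'[X]$ for almost all $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order monomials lexicographically, with the variables $Y$ above the variables
$X$. Let $B(I)$ be the set of monomials in $X$ that are not leading monomials of
elements of $I$. It is linearly independent modulo $I$. By the basis theorem
there are monic $g_1,\dots,g_t\in I$ such that every monomial outside $B(I)$ is
divisible by the leading monomial of some $g_j$.

For almost all $\sigma$, the $g_j$ lie in the ideal $I_A\subseteq A[X]$ generated
by the $f_i$. Division by the monic $g_j$ then shows that $B(I)$ spans
$A[X]/I_A$ over $A$, so it is an $A$-basis. Tensoring with $F'$, we find that
\[
B(I)\text{ is a basis of }F'[X]/I^\sigma\text{ for almost all }\sigma,
\]
including $\sigma=\mathrm{id}_F$. This gives (a).

For (b), choose a nonzero linear combination $v$ of $B(I)$ with $u-v\in I$. This
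membership persists, and $v^\sigma\ne0$ once $A$ contains the inverse of a
nonzero coefficient of $v$.

For (c), a polynomial whose leading monomial involves only $X$ lies in $F[X]$,
so $B(I)\subseteq B(J)$. For almost all $\sigma$ we have
$I^\sigma\subseteq J^\sigma$, and the map $F'[X]/I^\sigma\to F'[X,Y]/J^\sigma$
restricts to the inclusion of the basis $B(I)$ in the basis $B(J)$. Hence it is
injective.
\end{proof}

\begin{proposition}\label{key}
For every ideal $I\subseteq F[X]$ there are $n$ and $c\in F^{n^3}$ with
$F\models\Fld_n(c)$ such that the following holds for almost all $\sigma$. If
$F'\models\Fld_n(\sigma c)$, then $I^\sigma$ is prime exactly when $I$ is prime,
and maximal exactly when $I$ is maximal.
\end{proposition}

\begin{proof}
By (F1) and Lemma~\ref{monomials}(a), it suffices to treat primality. If $I$ is
not prime, then $1\in I$, or $uv\in I$ for some $u,v\notin I$. Membership and
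non-membership both persist, so $n=1$, $c=1$ will do. Now let $I$ be prime, and
write $F[X]/I=F[x_1,\dots,x_m]=F[x]$.

\smallskip
\emph{Step 1: the choice of $c$.}
Form $\overline F(x)$ inside an algebraic closure of $F(x)$. By (F2) it is the
fraction field of $\overline F[Z]/(g)$ with $g$ irreducible. Scale $g$ so that
one of its coefficients of top degree is $1$. In this fraction field write
$x_i=u_i/h$, with $u_i,h\in\overline F[Z]$ and $h\notin(g)$. The coefficients of
$g$, $h$ and the $u_i$ generate a finite extension $L/F$. Since $L[Z]/(g)$ is a
subring of $\overline F[Z]/(g)$, we have
\[
F[x]\subseteq S:=\bigl(L[Z]/(g)\bigr)[1/h].
\]
Choose an $F$-basis $e_1=1,e_2,\dots,e_n$ of $L$. Let $c$ be its multiplication
table, so that $L=F_c$.

From now on consider only those $\sigma$ for which $L':=F'_{\sigma c}$ is a
field. Applying $\sigma$ to coordinates extends it to a specialisation
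$\bigoplus_k Ae_k\to L'$ of $L$. Its domain contains any given finite subset of
$L$ for almost all $\sigma$, so membership persists over $L$ too.

\smallskip
\emph{Step 2: $g^\sigma\in L'[Z]$ is irreducible for almost all $\sigma$.}
Let $\delta=\deg g=\deg g^\sigma$. For each $k$ with $0<k<\delta$, the condition
\[
g=GH,\qquad \deg G\le k,\quad \deg H\le\delta-k,
\]
is a finite system of polynomial equations over $L$ in the coefficients of $G$
and $H$. It has no solution in $\overline F$, so by (F1) the ideal of the system
contains $1$. This membership persists, so $g^\sigma$ has no such factorisation.

\smallskip
\emph{Step 3: the embedding persists.}
Replace each coefficient $\sum\lambda_ke_k$ of $g$, $h$ and the $u_i$ by
$\sum\lambda_kU_k$. By \eqref{pres} we then have $S=F[X,U,Z,W]/J$, with
$X_i\mapsto x_i$ and $W\mapsto 1/h$, where
\[
J=\bigl(M_c,\ g,\ hW-1,\ X_1-u_1W,\ \dots,\ X_m-u_mW\bigr).
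\]
The inclusion $F[x]\subseteq S$ says that $I=J\cap F[X]$. By
Lemma~\ref{monomials}(a) and (c), for almost all $\sigma$ the ring
$F'[X]/I^\sigma$ is nonzero and embeds in
\[
F'[X,U,Z,W]/J^\sigma\cong\bigl(L'[Z]/(g^\sigma)\bigr)[1/h^\sigma].
\]
By Step 2 this last ring is a localisation of a domain. So $I^\sigma$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $a$ be a coefficient tuple in any field $F$. Apply Proposition~\ref{key} to
$I_a$. This gives a table $c$ and a finite set $C$, which we list as a tuple
$b$. Let $A\subseteq F$ be the subring generated by $a,c,b$. Choose finitely many
generators $q_j$ of the kernel of the map
\[
\mathbb Z[\bar y,\bar z,\bar w]\to A,\qquad (\bar y,\bar z,\bar w)\mapsto(a,c,b),
\]
and let $\theta_{F,a}(\bar y)$ be the resulting formula \eqref{shape}. Then
$F\models\theta_{F,a}(a)$. If a tuple $a'$ in a field $F'$ satisfies
$\theta_{F,a}$, the witnesses define a specialisation $\sigma\colon A\to F'$ with
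$\sigma a=a'$ and $F'\models\Fld_n(\sigma c)$. Hence $I_{a'}=I_a^\sigma$ is prime
exactly when $I_a$ is, and maximal exactly when $I_a$ is.

Every coefficient tuple in every field satisfies one of the formulas
$\theta_{F,a}$. By compactness, finitely many of them already have this
property. Among these, take the disjunction of the ones for which $I_a$ is
prime, respectively maximal.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\paragraph{$(0)\Leftrightarrow(1)$.}
Up to isomorphism, the finite extensions of $F$ are the $F_c$ with
$F\models\Fld_n(c)$, and $E\otimes_FF_c=E_c$. So $E/F$ is regular exactly when
every $\Fld_n$ is preserved from $F$ to $E$. Apply (F4).

\paragraph{$(0)\Rightarrow(2)$ and $(0)\Rightarrow(3)$.}
In Theorem~\ref{uniform}, replace each $\Fld_n$ by an existential formula
equivalent to it in $K$.

\paragraph{$(2)\Rightarrow(0)$ and $(3)\Rightarrow(0)$.}
Finitely many polynomial equations in $c$ express that $K_c$ is a commutative
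ring with identity $e_1$. Suppose they hold. A finite-dimensional domain is a
field, so by \eqref{pres} the condition $\Fld_n(c)$ is equivalent to $M_c$ being
prime, and also to $M_c$ being maximal. Apply (2) or (3) with
$(m,d,r)=(n,2,n^2+1)$.

\paragraph{$(1)\Rightarrow(4)$.}
By (F4) we must show that $\forall x\,\psi(x,b)$ passes from $F$ to $E$, for
every pair $F\subseteq E$ over $K$ and every tuple $b$ in $F$. If $K$ is finite
then $E=F=K$, so assume $K$ is infinite. The formula $\psi(x,b)$ is a Boolean
combination of equations $P_i(x)=0$ over $F$. Let $P$ be the product of the
nonzero $P_i$. Then $\psi(x,b)$ has the same truth value at all non-roots of $P$
in $E$. The field $F$ contains a non-root because it is infinite, and by (1) it
contains all roots of $P$ in $E$. So every truth value that $\psi(x,b)$ takes on
$E$ is already taken on $F$.

\paragraph{$(4)\Rightarrow(1)$ when $K$ has finite degree of imperfection.}
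Let $F\subseteq E$ be a pair over $K$. By (4) and (F4), the formulas
$\forall x\,(x^n+y_1x^{n-1}+\dots+y_n\neq0)$ are preserved. So if $\alpha\in E$
is algebraic over $F$, its minimal polynomial has a root in $F$, and hence
$\alpha\in F$. In characteristic $p>0$, choose a basis $b_1,\dots,b_s$ of $K$
over $K^p$. Being a basis over the subfield of $p$th powers is a first-order
property of this finite tuple. So it is a basis both of $F$ over $F^p$ and of $E$
over $E^p$, which makes $F$ and $E^p$ linearly disjoint over $F^p$. By (F3),
$E/F$ is regular. \qed

\end{document}
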